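\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pois}{\mathcal{P}}
\newcommand{\Free}{\mathcal{F}}
\newcommand{\hF}{\widehat{\mathcal{F}}}
\newcommand{\M}{\mathfrak{M}}

\title{PBW quantization and automorphisms of free algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Pois_n$ be the free Poisson algebra on $n$ generators over a
field of characteristic zero. Its Poincar\'e--Birkhoff--Witt
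quantization is the free associative algebra $\Free_n$. For $n=2$
these two algebras are known to have isomorphic automorphism groups,
in agreement with the prediction of Belov-Kanel and Kontsevich for
the Weyl algebra. We prove that this fails for every $n\ge 3$. In
fact, $\Aut\Pois_n$ does not embed, as an abstract group, in the
automorphism group of any finitely generated free associative
algebra. More precisely, for $n\ge3$ every action of the tame
automorphism group of $\Pois_n$, or of the polynomial algebra in $n$
variables, on such a free algebra factors through the Jacobian
determinant.

We first pass from automorphisms to derivations by $p$-adic
logarithms. We then split the divided differences of these
derivations according to their supports, and show that every piece
vanishes. The second step also shows that the Hamiltonian vector
fields on the plane have no nonzero action on a finitely generated
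free algebra, although the automorphism group of the plane acts
faithfully on $\Free_2$.
\end{abstract}

\section*{Introduction}

\subsection{}
Let $k$ be a field of characteristic zero, and let $\mathfrak{l}_n$
be the free Lie algebra on $n$ generators over $k$. Its symmetric
algebra $\Pois_n=S(\mathfrak{l}_n)$ is the free Poisson algebra. Its
enveloping algebra $\Free_n=U(\mathfrak{l}_n)$ is the free
associative algebra. By the Poincar\'e--Birkhoff--Witt (PBW) theorem,
$\Free_n$ is a filtered quantization of $\Pois_n$.

Belov-Kanel and Kontsevich [BK05] conjectured that the Weyl algebra
and the Poisson algebra of its symbols have isomorphic automorphism
groups. One can ask the same question for the free algebras: is there
an isomorphism of groups
\begin{equation}\label{question}
\Aut\Pois_n\simeq\Aut\Free_n\ ?
\end{equation}
For $n=1$ both algebras are $k[x]$. For $n=2$ the answer is positive.
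Czerniakiewicz [Cz71] and Makar-Limanov [ML70] identified
$\Aut\Free_2$ with $\Aut k[x_1,x_2]$. Makar-Limanov, Turusbekova and
Umirbaev [MTU09] did the same for $\Aut\Pois_2$, and they pointed out
the connection of their result with [BK05].

To our knowledge, (\ref{question}) has not been decided for any
$n\ge3$. The two groups continue to look alike there. For instance,
Anick's automorphism of $\Free_3$ is wild [U07], and $\Pois_3$ has a
wild automorphism of the same type [SZ24].

\subsection{}
We show that the answer is negative for all $n\ge3$, and that it
remains negative if one asks only for an embedding and allows any
finite number of generators on the associative side.

An automorphism of $k[x_1,\dots,x_n]$, or of $\Pois_n$, is called
{\it elementary} if it adds to one generator an expression in the
others, and fixes the others. The {\it tame} group is generated by the
elementary and the linear automorphisms. Our main result, Theorem 2.4,
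says the following:
\begin{quote}
{\it For $n\ge3$, every homomorphism from the tame group of
$k[x_1,\dots,x_n]$, or of $\Pois_n$, to the automorphism group of a
free associative algebra of any finite rank, over any field, factors
through the Jacobian determinant.}
\end{quote}
The homomorphism is not assumed to be continuous or algebraic. When
the free algebra has characteristic zero, we exhibit one finitely
generated group of tame automorphisms of $\Z[x,y,z]$ such that no
subgroup of finite index in it can act faithfully (Theorem 2.3).

\subsection{}
The closest earlier result is due to Kanel-Belov, Yu and Elishev
[KYE12]. They consider the abelianization map
\begin{equation}\label{ab}
\Aut\Free_n\to\Aut k[x_1,\dots,x_n]
\end{equation}
and show that for $n\ge3$ it has no section, even over the stabilizer
of the origin. Their argument rests on a non-lifting property of the
wild Nagata automorphism. This does not decide (\ref{question}),
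because an abstract isomorphism need not be compatible with
(\ref{ab}). Our theorem treats all homomorphisms and all ranks, and
uses only tame automorphisms, each of which does lift to $\Free_n$.
On the other hand, we need translations, so we obtain nothing about
the stabilizer of the origin.

Nor can (\ref{question}) be decided just by comparing the Lie algebras
of the two groups. For $n=2$ the map (\ref{ab}) is bijective without
being an isomorphism of ind-groups [FK18, Section 14]. Likewise, the
Weyl algebra and its Poisson algebra have non-isomorphic Lie algebras
of derivations [BK05].

\subsection{}
Let us describe the proof. In three variables, the automorphisms
$x\mapsto x+f(y,z)$ form an abelian group, which is normalized by the
automorphisms of the $(y,z)$-plane. Suppose that the tame group acts
on a free algebra. Taking logarithms, we get derivations $N_f$ which
depend linearly and equivariantly on $f$. This step adapts to free
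algebras the $p$-adic method of Bass and Lubotzky [BL83], Bell [Be06],
Poonen [Po14], and Cantat and Xie [CX18].

A noncommutative polynomial $g$ in $m$ variables defines a function
$g(a)$ on affine $m$-space. It also has divided differences
$c_i(a,b)$, which satisfy
\begin{equation}\label{first}
g(a)-g(b)=\sum_{i=1}^m(a_i-b_i)\,c_i(a,b).
\end{equation}
Let $g$ be the value of $N_f$ on a generator. Equivariance forces
$c_i(a,b)$ to depend only on the jets of $f$ at finitely many points
of the plane. Each of these points depends on $a$ alone or on $b$
alone. Two points of a {\it plane} meet in codimension two, so the
contribution $c'_i$ of the points of the first kind has no poles.
Thus (\ref{first}) splits into two identities, and one of them is
$$
g(a)=\sum_i(a_i-b_i)\,c'_i(a,b).
$$
Putting $b=a$ gives $g(a)=0$. The same argument with higher divided
differences gives $g=0$.

Section 1 contains this argument, and Section 2 contains the passage
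from groups to derivations.

\subsection{}
Two questions are not answered here. We do not know whether
$\Aut\Free_n$, $n\ge3$, embeds in $\Aut\Pois_m$ for some $m$. We also
say nothing about free Poisson algebras in positive characteristic.

\section{The main obstruction}

\subsection{}
In this section $K$ is a field of characteristic zero, and
$\hF=K\langle\langle t_1,\dots,t_m\rangle\rangle$ is the algebra of
noncommutative formal power series. We write $\Der\hF$ for the Lie
algebra of its continuous $K$-linear derivations. Such a derivation
may take arbitrary values on the generators, including series with a
nonzero constant term, and it is determined by these values.

\begin{theorem}
Let $A_j,B_j\in\Der\hF$ for $j\ge0$, and let $f\mapsto N_f$ be a
$K$-linear map $K[y,z]\to\Der\hF$. Suppose that
\begin{equation}\label{rel}
[A_j,N_f]=N_{z^j\partial_yf},\qquad [B_j,N_f]=N_{y^j\partial_zf}
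\end{equation}
for all $j$ and $f$. Then $N_f=0$ for all $f$.
\end{theorem}

No relations among the $A_j$ and $B_j$ are assumed. The proof occupies
the rest of this section.

\begin{example}
Take three generators $x,y,z$. Put $A_j=z^j\partial_y$,
$B_j=y^j\partial_z$ and $N_f=\Sym(f)\partial_x$, where $\Sym$ is the
symmetrization map. Then (\ref{rel}) holds for $j=0,1$. It fails for
$j=2$, since
$$
A_2(y^2)-\Sym(2yz^2)=\tfrac13[z,[z,y]].
$$
The theorem says that this defect cannot be removed by correction
terms, nor by adding finitely many generators.
\end{example}

\subsection{Triangular matrices}
Fix $r\ge0$. Take $r+1$ groups of commuting variables
$a_l=(a_{l1},\dots,a_{lm})$, $0\le l\le r$, and further commuting
variables $b_{i;ll'}$ with $1\le i\le m$ and $0\le l<l'\le r$. Put
$$
R_r=K[[a_0,\dots,a_r]],\qquad S_r=R_r[b_{i;ll'}].
$$
We grade $S_r$ by placing $R_r$ in degree $0$ and $b_{i;ll'}$ in
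degree $l'-l$. Every homogeneous component is a free $R_r$-module of
finite rank.

Let $T_i$ be the upper triangular matrix with diagonal entries
$a_{0i},\dots,a_{ri}$ and with entries $b_{i;ll'}$ above the diagonal.
Any $g\in\hF$ can be evaluated at $T=(T_1,\dots,T_m)$. Indeed, the
$(l,l')$-entry of a word of length $d$ in the $T_i$ is homogeneous of
degree $l'-l$, and its coefficients vanish to order at least $d-r$ in
the variables $a$.

Let $E_r$ be the Lie algebra of derivations $\sum_s e_s\partial_s$ of
$S_r$, where $s$ runs over all the variables $a_{li},b_{i;ll'}$ and
$e_s$ is homogeneous of the same degree as $s$. It is a free
$R_r$-module of finite rank.

A derivation $D\in\Der\hF$ defines an element of $E_r$, again denoted
by $D$, through the entrywise formula $D(T_i)=(Dt_i)(T)$. By the
Leibniz rule and continuity, $D(g(T))=(Dg)(T)$ for every $g$. Hence
$\Der\hF\to E_r$ is a homomorphism of Lie algebras. The derivation
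$D$ preserves $R_r$, and there it has the form
\begin{equation}\label{diag}
D=\sum_{l=0}^rD^{(l)},\qquad
D^{(l)}=\sum_{i=1}^m(Dt_i)(a_l)\frac{\partial}{\partial a_{li}}.
\end{equation}

\subsection{Divided differences}
We recall a part of the noncommutative difference calculus, see [Ta73]
and [KV14]. Let $w=t_{i_1}\dots t_{i_r}$ be a word, possibly empty.
For another word $v$ put
$$
c_w(v)=\sum v_0(a_0)\,v_1(a_1)\dots v_r(a_r)\in R_r,
$$
the sum being over all factorizations
$v=v_0t_{i_1}v_1\dots t_{i_r}v_r$. Extend $c_w$ to $\hF$ by linearity
and continuity. We need three properties.

First, the constant term of $c_w(g)$ is the coefficient of $w$ in $g$.

Second, $c_w(g)$ is the coefficient of the monomial
$b_{i_1;01}b_{i_2;12}\dots b_{i_r;r-1,r}$ in the $(0,r)$-entry of
$g(T)$.

Third, for $0\le l\le r+1$ let $\iota_l\colon R_r\to R_{r+1}$ be the
embedding which renames the groups of variables in increasing order
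and misses the group $a_l$. If $w=w'w''$ and $w'$ has length $l$, then
\begin{equation}\label{tele}
\sum_{i=1}^m(a_{li}-a_{l+1,i})\,c_{w't_iw''}(g)
=\iota_{l+1}c_w(g)-\iota_lc_w(g).
\end{equation}
To see this, apply to the factor $v_l$ the telescoping identity
$$
v_l(a_l)-v_l(a_{l+1})
=\sum_{v_l=v't_iv''}v'(a_l)\,(a_{li}-a_{l+1,i})\,v''(a_{l+1}).
$$

\subsection{The support}
From now on $A_j,B_j,N_f$ are as in Theorem 1.1. In Sections 1.4--1.6
the number $r$ is fixed, and we write $R=R_r$ and $E=E_r$. The ring
$R$ is a noetherian unique factorization domain. Let $L$ be its field
of fractions and $\Omega$ an algebraic closure of $L$. Every
derivation of $R$ extends uniquely to $\Omega$. By uniqueness,
commutation relations and linear relations such as (\ref{diag}) remain
valid on $\Omega$. Derivations of $R$ or $\Omega$ act on polynomials
and power series through their coefficients.

Let $\psi\colon R[y,z]\to E$ be the $R$-linear extension of
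$f\mapsto N_f$. Put
$$
J=\{h\in R[y,z]:\ \psi(hf)=0\text{ for all }f\in R[y,z]\},\qquad
C=R[y,z]/J.
$$

\begin{lemma}
\begin{itemize}
\item[(i)] The algebra $C$ is a finitely generated $R$-module.
\item[(ii)] Let $(\eta,\zeta)\in\Omega^2$ be a zero of $J$. Then
$\eta$ and $\zeta$ are integral over $R$, and for all $j\ge0$
\begin{equation}\label{point}
A_j\eta=\zeta^j,\quad A_j\zeta=0,\qquad B_j\eta=0,\quad B_j\zeta=\eta^j.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $D,D'\in E$ and a variable $s'$ we have
$$
[D,D'](s')=\sum_s\bigl(D(s)\,\partial_sD'(s')-D'(s)\,\partial_sD(s')\bigr).
$$
The right-hand side is $R$-linear in the tuple
$\bigl(D(s),\partial_sD(s')\bigr)_{s,s'}$. The entries of this tuple
are homogeneous of fixed degrees, so it lies in a fixed free
$R$-module of finite rank. The tuples of $A_0,A_1,A_2,\dots$ are
therefore linearly dependent. We obtain a nonzero polynomial
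$p(z)=\sum_je_jz^j\in R[z]$ such that $\sum_je_j[A_j,D']=0$ for all
$D'\in E$.

Taking $D'=N_f$ gives $\psi(p(z)\partial_yf)=0$ for all $f\in K[y,z]$.
As $\partial_y$ is surjective, $p(z)\in J$. In the same way $J$
contains a nonzero element of $R[y]$. So $C\otimes_RL$ has finite
dimension over $L$.

Choose $f_1,\dots,f_d\in K[y,z]$ which span $C\otimes_RL$, and
consider the $R$-linear map
$$
R[y,z]\to E^d,\qquad h\mapsto(\psi(hf_1),\dots,\psi(hf_d)).
$$
Its kernel is $J$. Indeed, for every $f$ there is $0\ne e\in R$ with
$ef\in J+\sum Rf_i$. If $h$ is in the kernel, then $e\psi(hf)=0$, and
so $\psi(hf)=0$. Thus $C$ embeds in $E^d$, and is finitely generated.

(ii) Integrality follows from (i). Put
$\tilde A_j=A_j+z^j\partial_y$, a derivation of $R[y,z]$. From
(\ref{rel}) and the rule $[D,eD']=D(e)D'+e[D,D']$ we get
$[A_j,\psi(h)]=\psi(\tilde A_jh)$. For $h\in J$ it follows that
$$
\psi\bigl((\tilde A_jh)f\bigr)=[A_j,\psi(hf)]-\psi(h\tilde A_jf)=0.
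$$
Hence $\tilde A_j$ preserves $J$.

The kernel $\mathfrak{p}$ of the evaluation $R[y,z]\to R[\eta,\zeta]$
is a minimal prime over $J$, since $\mathfrak{p}\cap R=0$ and
$C\otimes_RL$ is artinian. A derivation of a noetherian $\Q$-algebra
which preserves an ideal preserves the minimal primes over that ideal
[Se67]. So $\tilde A_j$ induces a derivation of $R[\eta,\zeta]$. It
extends $A_j$, sends $\eta$ to $\zeta^j$, and kills $\zeta$. By
uniqueness of the extension, this is the first half of (\ref{point}).
The second half is proved in the same way.
\end{proof}

\subsection{Separation of variables}
We say that $\xi\in\Omega$ {\it depends on} $a_l$ if
$\partial\xi/\partial a_{li}\ne0$ for some $i$.

\begin{lemma}
Let $(\eta,\zeta)$ be a zero of $J$. There is a unique $l$ such that
neither $\eta$ nor $\zeta$ depends on any $a_{l'}$ with $l'\ne l$.
\end{lemma}

\begin{proof}
We first show that $\zeta$ depends on at most one group of variables.
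Introduce a formal variable $\lambda$, and put
$$
\alpha_{li}=\sum_{j\ge0}(A_jt_i)(a_l)\frac{\lambda^j}{j!}
\in\Omega[[\lambda]].
$$
The equalities $A_j\eta=\zeta^j$ and (\ref{diag}) give
\begin{equation}\label{exp}
e^{\lambda\zeta}=\sum_{l,i}\frac{\partial\eta}{\partial a_{li}}\,\alpha_{li}.
\end{equation}
Suppose that $\partial\zeta\ne0$ and $\partial'\zeta\ne0$, where
$\partial$ is the derivative in a variable of the group $a_l$, and
$\partial'$ is the derivative in a variable of another group.

Let $V$ be the $\Omega$-span of the $\alpha_{l'i}$ with $l'\ne l$. It
is finite-dimensional. It is stable under $\partial$, because
$\partial$ kills these series. Let $W$ be the $\Omega$-span of all
$\partial^d\alpha_{li}$, with $d\ge0$ and $1\le i\le m$. It is also
stable under $\partial$. Its spanning series are killed by
$\partial'$, so each element of $W$ lies in a finite-dimensional
subspace stable under $\partial'$.

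By (\ref{exp}), all the series $\partial^de^{\lambda\zeta}$ lie in
$V+W$. The $d$-th of them is $e^{\lambda\zeta}$ times a polynomial in
$\lambda$ with leading term $(\partial\zeta)^d\lambda^d$. So they are
linearly independent. Since $\dim V<\infty$, some nonzero linear
combination $q(\lambda)e^{\lambda\zeta}$ of them lies in $W$. But each
application of $\partial'$ to this series raises the degree of the
polynomial factor by one. Its $\partial'$-derivatives therefore span
an infinite-dimensional space, which is a contradiction.

By symmetry, $\eta$ also depends on at most one group of variables.
Since $A_0\eta=1$, it depends on exactly one, say on $a_l$. Then
$\zeta=A_1\eta=A_1^{(l)}\eta$. The derivation $A_1^{(l)}$ commutes
with $\partial/\partial a_{l'i}$ for $l'\ne l$, so $\zeta$ does not
depend on $a_{l'}$ either.
\end{proof}

We call $l$ the {\it type} of the zero $(\eta,\zeta)$. To shorten the
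notation, put $A^l=A_0^{(l)}$ and $B^l=B_0^{(l)}$. For a zero of type
$l$, (\ref{point}) gives
\begin{equation}\label{type}
A^l\eta=1,\quad A^l\zeta=0,\qquad B^l\eta=0,\quad B^l\zeta=1.
\end{equation}

\subsection{Splitting without poles}
We start with a remark on polynomials. Let $\delta$ be a derivation of
$\Omega$, let $c\in K$, and let $P=\prod(z-\zeta)^{\mu_\zeta}$ be a
monic polynomial over $\Omega$. Then
$$
\frac{(\delta+c\,\partial_z)P}{P}
=\sum_\zeta\mu_\zeta\frac{c-\delta\zeta}{z-\zeta}.
$$
Therefore
\begin{equation}\label{roots}
(\delta+c\,\partial_z)P=0
\quad\Longleftrightarrow\quad
\delta\zeta=c\ \text{ for every root $\zeta$ of }P.
\end{equation}

Call a monic polynomial $P\in K[[a_l]][z]$ {\it $l$-admissible} if
$(B^l+\partial_z)P=0$. Products of $l$-admissible polynomials are
$l$-admissible. For $l\ne l'$, an $l$-admissible and an
$l'$-admissible polynomial are coprime in $L[z]$. Indeed, by
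(\ref{roots}), $B^l$ takes the value $1$ on the roots of the first and
the value $0$ on the roots of the second.

We say that a $K$-linear map $\varphi\colon K[y,z]\to R$ {\it has type
$l$} if its $R$-linear extension vanishes on $P\cdot R[y,z]$ for some
$l$-admissible $P$. The maps of type $l$ form an $R$-module. The sum
of these modules over $l=0,\dots,r$ is direct, by the coprimality just
noted.

\begin{proposition}
Let $\varphi\colon K[y,z]\to R$ be a $K$-linear map whose $R$-linear
extension vanishes on $J$. Then $\varphi=\sum_{l=0}^r\varphi^l$ for
unique maps $\varphi^l\colon K[y,z]\to R$ of type $l$.
\end{proposition}

\begin{proof}
Over $L$ this will be the Chinese remainder theorem. The point is to
show that the summands take their values in $R$.

The algebra $C\otimes_RL$ is a finite product of local algebras. For
each factor choose a corresponding zero of $J$, and group the factors
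according to the types of these zeros:
$$
C\otimes_RL=C_0\times\dots\times C_r.
$$
Let $\varepsilon_l$ be the unit of $C_l$.

Let $(\eta,\zeta)$ be a zero of type $l$, and let $P$ be the minimal
polynomial of $\zeta$ over $L$. Since $R$ is integrally closed,
$P\in R[z]$. If $\delta$ is a derivation of $R$ with
$\delta\zeta=c\in K$, then $(\delta+c\partial_z)P$ vanishes at $\zeta$
and has smaller degree than $P$, so it is zero. Apply this to $A^l$,
to $B^l$, and to $\partial/\partial a_{l'i}$ for $l'\ne l$. We find
that $P$ is $l$-admissible and that $A^lP=0$. The minimal polynomial
of $\eta$ is treated in the same way.

Taking products of high powers of these minimal polynomials, we obtain
monic $P_l\in K[[a_l]][z]$ and $Q_l\in K[[a_l]][y]$ which are zero in
$C_l$ and satisfy
\begin{equation}\label{PQ}
(B^l+\partial_z)P_l=0,\qquad A^lP_l=0,\qquad (A^l+\partial_y)Q_l=0.
\end{equation}
If $C_l=0$, we take $P_l=Q_l=1$.

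Let $l\ne l'$, and consider the resultants
$$
d=\Res(P_l,P_{l'})=\prod(\zeta-\zeta'),\qquad
e=\Res(Q_l,Q_{l'})=\prod(\eta-\eta').
$$
The products are over pairs of roots, counted with multiplicities.
Both resultants lie in $R$, and $d\ne0$. We claim that {\it no prime
element of $R$ divides both $d$ and $e$}.

The derivation $A^l$ kills $P_{l'}$ and $Q_{l'}$. Hence (\ref{roots})
and (\ref{PQ}) give $A^l(\zeta-\zeta')=0$ and $A^l(\eta-\eta')=1$. It
follows that
$$
A^ld=0,\qquad (A^l)^\kappa e=\kappa!,\quad\text{where }
\kappa=\deg Q_l\cdot\deg Q_{l'}.
$$
Let $\pi$ be a prime factor of $d$. Write $d=\pi^\mu d'$ with
$\pi\nmid d'$. The equality $A^ld=0$ shows that $\pi$ divides
$A^l\pi$. So the ideal $(\pi)$ is stable under $A^l$. If it contained
$e$, it would contain the unit $\kappa!$. This proves the claim.

Now fix $l$ and a prime element $\pi\in R$. For each $l'\ne l$, one of
the two resultants is invertible in the local ring $R_{(\pi)}$.
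Suppose that it is $d$. Write $d=UP_l+U'P_{l'}$ with $U,U'\in R[z]$.
Then $U'P_{l'}/d$ is an element of $R_{(\pi)}[y,z]$ which equals $1$
in $C_l$ and $0$ in $C_{l'}$. If $e$ is invertible, we get such an
element from $Q_l$ and $Q_{l'}$. The product of these elements over
all $l'\ne l$ represents $\varepsilon_l$.

Regard $\varphi$ as an $L$-linear functional on $C\otimes_RL$, and put
$\varphi^l(f)=\varphi(\varepsilon_lf)$ for $f\in K[y,z]$. We have
shown that $\varphi^l(f)\in R_{(\pi)}$ for every $\pi$. Thus
$\varphi^l(f)\in R$. The map $\varphi^l$ has type $l$, because
$\varepsilon_lP_l=0$, and clearly $\sum\varphi^l=\varphi$. Uniqueness
was noted above.
\end{proof}

\subsection{Proof of Theorem 1.1}
Fix one of the generators, and call it $t$. For a word $w$ of length
$r$ define
$$
\varphi_w\colon K[y,z]\to R_r,\qquad\varphi_w(f)=c_w(N_ft).
$$
By the second property in Section 1.3, $\varphi_w(f)$ is one of the
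coordinates of $N_f$ in the free module $E_r$. So the $R_r$-linear
extension of $\varphi_w$ vanishes on the ideal $J$ attached to $r$.
Proposition 1.6 gives $\varphi_w=\sum_{l=0}^r\varphi_w^l$.

Fix $l$ with $0\le l\le r$, and write $w=w'w''$ with $w'$ of length
$l$. Formula (\ref{tele}) gives an equality of maps
$K[y,z]\to R_{r+1}$:
$$
\sum_{i=1}^m(a_{li}-a_{l+1,i})\,\varphi_{w't_iw''}
=\iota_{l+1}\varphi_w-\iota_l\varphi_w.
$$
We take the components of type $l$ on both sides.

A renaming of the groups of variables renames the types in the same
way, since the derivations $B^0,B^1,\dots$ are all given by the same
formula. The embedding $\iota_l$ misses the group $a_l$, so
$\iota_l\varphi_w$ has no component of type $l$. The embedding
$\iota_{l+1}$ sends $a_l$ to $a_l$. We obtain
\begin{equation}\label{final}
\sum_{i=1}^m(a_{li}-a_{l+1,i})\,\varphi^l_{w't_iw''}
=\iota_{l+1}\varphi^l_w.
\end{equation}

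All the maps in (\ref{final}) take values in $R_{r+1}$, so we may
substitute $a_{l+1}=a_l$. The left-hand side becomes zero. The
right-hand side does not involve $a_{l+1}$, and does not change. Hence
$\varphi^l_w=0$ for every $l$, and $\varphi_w=0$.

By the first property in Section 1.3, the coefficient of $w$ in $N_ft$
is zero. As $w$ and $t$ were arbitrary, $N_f=0$. \qed

\section{Applications to automorphism groups}

\subsection{A finitely generated group}
Automorphisms are regarded as maps of algebras and are composed as
such. We use the following elementary automorphisms of $\Q[x,y,z]$:
$$
\nu(f)\colon x\mapsto x+f(y,z),\qquad
\alpha(g)\colon y\mapsto y+g(z),\qquad
\beta(h)\colon z\mapsto z+h(y).
$$
They satisfy $\nu(f)\nu(f')=\nu(f+f')$, the same rule for $\alpha$ and
for $\beta$, and
\begin{equation}\label{conj}
\begin{aligned}
\alpha(g)\,\nu(f)\,\alpha(g)^{-1}&=\nu\bigl(f(y+g(z),z)\bigr),\\
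\beta(h)\,\nu(f)\,\beta(h)^{-1}&=\nu\bigl(f(y,z+h(y))\bigr).
\end{aligned}
\end{equation}
Let $\Gamma$ be the group generated by the affine group
$\Z^3\rtimes SL_3(\Z)$ and by $\nu(y^2)$. It is finitely generated.

\begin{lemma}
Let $\Gamma_0\subset\Gamma$ be a subgroup of finite index. For any
$f\in\Q[y,z]$ and $j\ge0$ there is an integer $c\ne0$ such that
$\nu(cf)$, $\alpha(cz^j)$ and $\beta(cy^j)$ belong to $\Gamma_0$.
\end{lemma}

\begin{proof}
Every element of $\Gamma$ has a nonzero power in $\Gamma_0$, so we may
assume $\Gamma_0=\Gamma$. Signed permutations in $SL_3(\Z)$ conjugate
the three families into one another, so it is enough to treat $\nu$.

Let $M$ be the additive group of all $f$ with $\nu(f)\in\Gamma$. It
contains $y^2$, and it is stable under $\Z^2\rtimes SL_2(\Z)$. Suppose
that $cy^d\in M$. A cyclic permutation of the variables gives
$\alpha(cz^d)\in\Gamma$. By (\ref{conj}), $M$ then contains
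$$
(y+cz^d)^2+(y-cz^d)^2-2y^2=2c^2z^{2d},
$$
and hence also $2c^2y^{2d}$. So the $\Q$-span of $M$ contains
arbitrarily high powers of $y$. This span is stable under the
operators $\partial_y$ and $z\partial_y$, which are the logarithms of
locally unipotent elements of $\Z^2\rtimes SL_2(\Z)$. It is therefore
all of $\Q[y,z]$.
\end{proof}

\subsection{Logarithms}
Let $p$ be an odd prime. Let $\Lambda$ be the $p$-adic completion of
$\Z_p\langle u_1,\dots,u_m\rangle$. It consists of the noncommutative
power series over $\Z_p$ whose coefficients tend to zero. The ring
$\End\Lambda$ of $\Z_p$-linear operators on $\Lambda$ is torsion-free
and $p$-adically complete. So the usual series define mutually inverse
maps $\log$ and $\exp$ between $1+p\End\Lambda$ and $p\End\Lambda$.
The logarithm commutes with conjugation and is additive on commuting
operators. Moreover,
\begin{equation}\label{limit}
\log\gamma=\lim_{s\to\infty}p^{-s}(\gamma^{p^s}-1).
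\end{equation}

If $\gamma\in1+p\End\Lambda$ is an algebra automorphism, then
$\log\gamma$ is a derivation. This follows from (\ref{limit}) and the
identity
$$
\gamma^q(gh)-gh=(\gamma^qg-g)\,\gamma^qh+g\,(\gamma^qh-h).
$$

A $\Z_p$-linear derivation $D$ of $\Lambda$ determines a continuous
derivation $\widehat D$ of
$\Q_p\langle\langle u_1,\dots,u_m\rangle\rangle$ with the same values
on the generators. Each coefficient of $\widehat Dg$ is a linear
function of finitely many coefficients of $g$, so it is $p$-adically
continuous in $g\in\Lambda$. Since polynomials are dense in $\Lambda$,
the restriction of $\widehat D$ to $\Lambda$ is $D$. In particular,
$D\mapsto\widehat D$ is an injective homomorphism of Lie algebras.

\subsection{}
We can now treat the group $\Gamma$. We use Cassels' embedding theorem
[Ca76]: given a finitely generated field extension of $\Q$ and
finitely many nonzero elements in it, there are infinitely many primes
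$p$ for which the field embeds in $\Q_p$ so that these elements become
units of $\Z_p$.

\begin{theorem}
Let $k'$ be a field of characteristic zero, let $m\ge1$, and let
$\Gamma'\subset\Gamma$ be a subgroup of finite index. The kernel of
any homomorphism
$$
\rho\colon\Gamma'\to\Aut k'\langle t_1,\dots,t_m\rangle
$$
contains the translation $x\mapsto x+c$ for some integer $c\ne0$.
\end{theorem}

\begin{proof}
The group $\Gamma'$ is finitely generated. The images of its
generators and of their inverses involve finitely many coefficients.
By Cassels' theorem, the ring generated by these coefficients embeds
in $\Z_p$ for some odd $p$. Without changing the kernel, we may thus
assume that $\rho$ takes values in
$\Aut\Z_p\langle t_1,\dots,t_m\rangle$.

Let $\M$ be the ideal generated by $p,t_1,\dots,t_m$. There are only
finitely many $\Z_p$-algebra homomorphisms from
$\Z_p\langle t\rangle$ to the finite ring
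$\Z_p\langle t\rangle/\M^2$, and $\Gamma'$ permutes them. Let
$\Gamma_0$ be the stabilizer of the canonical projection. It has
finite index, and
$$
\rho(\gamma)t_i\equiv t_i\pmod{\M^2}\qquad\text{for }\gamma\in\Gamma_0.
$$
Put $u_i=t_i/p$. Then $\M^2\subset p^2\Z_p\langle u\rangle$, so
$\rho(\gamma)u_i-u_i\in p\Z_p\langle u\rangle$. Hence $\Gamma_0$ acts
on $\Lambda$ by algebra automorphisms which lie in $1+p\End\Lambda$.

For $f\in\Q[y,z]$ and $j\ge0$ choose $c$ as in Lemma 2.1, and put
$$
N_f=\frac1c\log\rho(\nu(cf)),\quad
A_j=\frac1c\log\rho(\alpha(cz^j)),\quad
B_j=\frac1c\log\rho(\beta(cy^j)).
$$
These are derivations of $\Lambda[1/p]$, and they do not depend on
$c$. The map $f\mapsto N_f$ is additive, hence $\Q$-linear. For
$q\in c\Z$, the first relation in (\ref{conj}) gives
$$
\exp(qA_j)\,N_f\,\exp(-qA_j)
=N_{f(y+qz^j,z)}
=\sum_{d\ge0}\frac{q^d}{d!}\,N_{z^{jd}\partial_y^df},
$$
where the sum is finite. Subtract $N_f$, divide by $q$, and let
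$q=cp^s$ tend to zero. We obtain $[A_j,N_f]=N_{z^j\partial_yf}$. In
the same way $[B_j,N_f]=N_{y^j\partial_zf}$.

By Section 2.2, the same relations hold for the corresponding
derivations of $\Q_p\langle\langle u\rangle\rangle$. Extend $N$ to
$\Q_p[y,z]$ by linearity, and apply Theorem 1.1 with $K=\Q_p$. It
gives $N_1=0$. Therefore $\rho(\nu(c))=\exp(cN_1)=1$ for some
$c\ne0$.
\end{proof}

\subsection{The tame groups}
Let $k$ be a field of characteristic zero. Write $x_1,\dots,x_n$ for
the generators of $\Pois_n$. The polynomial algebra
$k[x_1,\dots,x_n]$ is an associative subalgebra of $\Pois_n$. It is
also the quotient of $\Pois_n$ by the ideal generated by all brackets.

An endomorphism of the polynomial algebra extends uniquely to a
Poisson endomorphism of $\Pois_n$. This is compatible with
composition, so
\begin{equation}\label{incl}
\Aut k[x_1,\dots,x_n]\subset\Aut\Pois_n.
\end{equation}
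Conversely, an automorphism of $\Pois_n$ induces an automorphism of
the quotient. In particular, it has a Jacobian determinant, and we get
a homomorphism $\Jac\colon\Aut\Pois_n\to k^\times$.

\begin{theorem}
Let $n\ge3$, and let $G$ be the tame automorphism group of
$k[x_1,\dots,x_n]$ or of $\Pois_n$. Let $k'$ be any field, and let
$m\ge1$. Then every homomorphism
$$
\rho\colon G\to\Aut k'\langle t_1,\dots,t_m\rangle
$$
factors through $\Jac\colon G\to k^\times$.
\end{theorem}

\begin{proof}
We show first that $\ker\rho$ contains a nontrivial translation. By
(\ref{incl}), $G$ contains the group $\Gamma$ acting on $x_1,x_2,x_3$.
So for $k'$ of characteristic zero this is Theorem 2.3.

Let $k'$ have characteristic $p>0$. Consider the subgroup $H\subset G$
generated by $x_1\mapsto x_1+1$ and $x_1\mapsto px_1$. It contains the
translations of $x_1$ by all elements of $\Z[1/p]$. It acts on
$O\langle t\rangle$ for some finitely generated subring
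$O\subset k'$. Let $\M$ be the ideal generated by the $t_i$ and by a
maximal ideal of $O$. The rings $O\langle t\rangle/\M^s$ are finite,
and $\bigcap_s\M^s=0$ by Krull's intersection theorem.

As in Section 2.3, a subgroup $H_0$ of finite index acts trivially
modulo $\M^2$. Then $H_0$ acts trivially on every $\M^s/\M^{s+1}$, so
it acts on every $O\langle t\rangle/\M^s$ through a finite $p$-group.
But $H_0$ contains the $p$-divisible group $c\,\Z[1/p]$ for some
integer $c\ne0$. This group has trivial image in every finite
$p$-group, so it lies in $\ker\rho$.

Thus in both cases $\ker\rho$ contains a nontrivial translation.
Conjugating by $GL_n(k)$, we see that it contains all translations.

Let $\tau$ be the translation $x_2\mapsto x_2+1$. For an expression
$f$ in $x_2,\dots,x_n$, let $\nu(f)$ be the automorphism
$x_1\mapsto x_1+f$. Then $\ker\rho$ contains
$$
\tau\,\nu(f)\,\tau^{-1}\nu(f)^{-1}=\nu(\tau f-f).
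$$
The algebra of such expressions is a polynomial ring in $x_2$ over a
subalgebra fixed by $\tau$. In the Poisson case this holds because
$\tau$ fixes all Lie monomials of degree at least two. As $k$ has
characteristic zero, $\tau-1$ is surjective on this algebra. So
$\ker\rho$ contains every $\nu(f)$. By conjugation, it contains every
elementary automorphism.

Let $G_1$ be the subgroup generated by the elementary automorphisms.
It is normalized by the diagonal matrices, and together with them it
generates $G$. Also $SL_n(k)\subset G_1\subset\ker\Jac$. Hence $G_1$
is the kernel of $\Jac$ on $G$, and the theorem follows.
\end{proof}

\begin{remark}
The theorem is sharp. Any homomorphism
$k^\times\to\Aut k'\langle t_1,\dots,t_m\rangle$ gives an action of
$G$. For $n=2$ the group $G$ acts faithfully on $\Free_2$, by the
results recalled in Section 0.1.
\end{remark}

\subsection{}
We return to the question (\ref{question}).

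\begin{corollary}
Let $k$ be a field of characteristic zero.
\begin{itemize}
\item[(i)] For $n\ge3$, neither $\Aut\Pois_n$ nor
$\Aut k[x_1,\dots,x_n]$ is isomorphic to a subgroup of the
automorphism group of a finitely generated free associative algebra
over a field.
\item[(ii)] The groups $\Aut\Pois_n$ and $\Aut\Free_n$ are isomorphic
if and only if $n\le2$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem 2.4, a homomorphism from either group in (i) to the
automorphism group of a free algebra kills all elementary
automorphisms. This proves (i), and hence (ii) for $n\ge3$. The case
$n=1$ is clear, and the case $n=2$ is [MTU09, Corollary 3].
\end{proof}

\subsection{Lie algebras of vector fields}
For Lie algebras the obstruction appears one dimension earlier.

\begin{corollary}
Let $K$ be a field of characteristic zero. Let $\mathfrak{g}$ be the
Lie algebra of divergence-free polynomial vector fields on the plane,
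or the Lie algebra $\Der K[x_1,\dots,x_n]$ with $n\ge2$. Then every
homomorphism of Lie algebras over $K$ from $\mathfrak{g}$ to
$\Der K\langle\langle t_1,\dots,t_m\rangle\rangle$ is zero.
\end{corollary}

\begin{proof}
Let $\theta$ be such a homomorphism. The divergence-free vector fields
on the plane are the Hamiltonian fields
$H_f=(\partial_zf)\partial_y-(\partial_yf)\partial_z$. For a
divergence-free field $\xi$ we have $[\xi,H_f]=H_{\xi f}$. So
$$
N_f=\theta(H_f),\qquad A_j=\theta(z^j\partial_y),\qquad
B_j=\theta(y^j\partial_z)
$$
satisfy (\ref{rel}), and Theorem 1.1 settles the first case. In the
second case it follows that $\ker\theta\ne0$. The Lie algebra
$\Der K[x_1,\dots,x_n]$ is simple, so $\theta=0$.
\end{proof}

In the same way as in (\ref{incl}), $\Der k[x_1,\dots,x_n]$ is a
subalgebra of the Lie algebra $\Der\Pois_n$ of Poisson derivations.
Hence $\Der\Pois_n$ does not embed in $\Der\Free_m$ for any $n\ge2$
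and any $m$. This includes the case $n=m=2$, in which the two
automorphism groups are isomorphic.

\end{document}
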